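\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\theta}
\newcommand{\ovl}{\overline}
\newcommand{\td}{\tilde}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\iaf}{\Pi_\infty}
\newcommand{\vaf}{\Pi_v}
\newcommand{\biaf}{\boldsymbol{\Pi}_\infty}
\newcommand{\bvaf}{\boldsymbol{\Pi}_v}
\newcommand{\ags}{G^{\mathrm{ari}}}
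\newcommand{\pinf}{\partial_\infty}
\newcommand{\pv}{\partial_v}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title[An Elementary Proof of Chang's Isomorphism]{An Elementary Proof of Chang's Isomorphism between $\infty$-adic and $v$-adic Arithmetic Gamma Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of T.-W.~Chang's theorem that Thakur's Gauss sums induce an isomorphism between the algebras of normalized $\infty$-adic and $v$-adic arithmetic gamma values.
One identity between digit sequences supplies all the monomial relations.
One dimension count, in the style of Mahler, supplies the algebraic independence at both places.
No transcendence theorem is quoted.
We also correct the formula for the isomorphism at the negative integers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

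The factorial can be interpolated both over the complex numbers and over the $p$-adic numbers, and Gross and Koblitz \cite{GK79} showed that Gauss sums link the special values of the two interpolations.
Over a rational function field, the corresponding objects are the arithmetic gamma functions of Goss \cite{Gos80} and the Gauss sums of Thakur \cite{Tha88}.
In this setting, T.-W.~Chang \cite{Cha26} recently promoted the link to an isomorphism between the algebras generated by the special values.

His proof determines the relations at each place by means of functional equations and gamma distributions.
It depends on two algebraic independence theorems, one at the infinite place \cite{CPTY10,Wei26} and one at the finite places \cite{CWY26}, both obtained from the transcendence theory of $t$-motives.
Our purpose is to derive the isomorphism directly from the definitions.

\subsection{The main result}

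Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\T]$ and $k:=\FF_q(\T)$.
Fix a monic irreducible $v\in A$ of degree $d$.
We write $k_\infty$ and $k_v$ for the completions of $k$, and we embed an algebraic closure $\ovl{k}$ of $k$ in algebraic closures $\ovl{k}_\infty$ and $\ovl{k}_v$ of both.
For $n\geq1$, put
$$
Y_n:=\frac{1}{q^n-1}\ZZ,
\qquad\text{so that}\qquad
\QQ\cap\ZZ_p=\bigcup_{n\geq1}Y_n.
$$
The normalized gamma values $\biaf(y)$ and $\bvaf(y)$ and the Gauss sums map $G:\QQ\cap\ZZ_p\to\ovl{k}^\times$ are given in Definitions \ref{defn-normalized} and \ref{defn-G}.

\begin{thm}[see Theorem \ref{thm-main}]
For every $\ell\geq1$, the assignment $\biaf(y)\mapsto\bvaf(y)G(y)$ defines a $\ovl{k}$-algebra isomorphism
$$
\ovl{k}\left[\biaf(y)\mid y\in Y_\ell\right]\isoto\ovl{k}\left[\bvaf(y)\mid y\in Y_\ell\right].
$$
\end{thm}

These are the algebras and the isomorphism of \cite[Theorem 2.3.4]{Cha26}.
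Our $G$ equals the map $\ags$ of that paper except at the negative integers, where the formula printed there lacks a factor $(-1)^dv$ (see Remark \ref{rem-negative}).

The proof has two steps.
First, both sides of the assignment turn sums of $q$-adic digit sequences into products.
They agree on finitely supported sequences, and both are trivial on sequences of period $d$.
It follows that they are given by the same monomial, with the same coefficient, in $d\ell-d$ basic values.
Second, the basic values are algebraically independent.
At either place this reduces to the same statement about infinite products in a power series ring, which we prove by linear algebra.

\subsection{Outline of the paper}

Section \ref{sec-definitions} contains the definitions, the precise theorem, and a comparison with earlier work.
The proof occupies \S\ref{sec-proof}.
We verify Thakur's Gross-Koblitz formula in \S\ref{subsec-prelim}, carry out the two steps in \S\ref{subsec-monomial} and \S\ref{subsec-transcendence}, and combine them in \S\ref{subsec-isomorphism}.

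\section{Normalized arithmetic gamma values}\label{sec-definitions}

\subsection{Arithmetic gamma functions}

\subsubsection{Digits}

For $y\in\ZZ_p$, we always write $y=\sum_{j\geq0}y_jq^j$ with $0\leq y_j<q$.
We regard $\dig(y):=(y_j)_{j\geq0}$ as an element of the additive group of integer sequences.

Let $y\in Y_n$.
Put $y^\circ:=-1$ if $y\in\ZZ_{<0}$, and $y^\circ:=-\langle-y\rangle$ otherwise, where $\langle\cdot\rangle$ is the fractional part.
Since $y^\circ\in Y_n\cap[-1,0]$, we can write
$$
y^\circ=\sum_{i=0}^{n-1}\frac{e_iq^i}{1-q^n},\qquad 0\leq e_i<q.
$$
Adding $1$ to a $p$-adic integer other than $-1$ changes only finitely many digits.
Hence $y$ and $y^\circ$ share all but finitely many digits, that is,
\begin{equation}\label{eq-tail}
y_j=e_{j\bmod n}\qquad\text{for all large }j.
\end{equation}
We call $(e_0,\dots,e_{n-1})$ the \emph{$n$-tail} of $y$.

\subsubsection{The gamma functions}

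Let $D_j$ be the product of the monic polynomials of degree $j$ in $A$, and let $\td{D}_j$ be the product of those not divisible by $v$.
Then $\deg D_j=jq^j$, and
\begin{equation}\label{eq-Dtilde}
\td{D}_j=D_j\quad(j<d),\qquad
\td{D}_j=\frac{D_j}{v^{q^{j-d}}D_{j-d}}\quad(j\geq d).
\end{equation}
We will use Carlitz's recursion (see \cite[\S3.1]{Gos96})
\begin{equation}\label{eq-carlitz}
D_0=1,\qquad D_j=[j]\,D_{j-1}^q\quad(j\geq1),\qquad\text{where }[j]:=\T^{q^j}-\T.
\end{equation}
For monic $f\in A$, put $\ovl{f}:=f/\T^{\deg f}$.
Goss' gamma functions \cite[Appendix]{Gos80} are the convergent products of units
$$
\iaf(y):=\prod_{j\geq0}\ovl{D}_j^{\,y_j}\in k_\infty^\times,
\qquad
\vaf(y):=\prod_{j\geq0}(-\td{D}_j)^{y_j}\in k_v^\times.
$$

\subsubsection{Thakur's Gauss sums}

Let $\chi_0:A/v\to\FF_{q^d}\subseteq k_v$ be the Teichm\"uller embedding, and put $\chi_j:=\chi_0^{q^j}$.
Fix an $A$-module isomorphism $\psi$ from $A/v$ onto the $v$-torsion of the Carlitz module in $\ovl{k}$.
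Thus $\psi$ is nonzero and $\FF_q$-linear, and
\begin{equation}\label{eq-psi}
\psi(\T x)=\T\psi(x)+\psi(x)^q.
\end{equation}
The Gauss sums of \cite{Tha88} form the $d$-periodic sequence
$$
g_j:=-\sum_{x\in(A/v)^\times}\chi_j(x^{-1})\psi(x)\in\ovl{k}.
$$
They are nonzero (see Lemma \ref{lem-gk}).
We denote by $\lambda\in k_v(\psi(1))$ the solution of $\lambda^{q^d-1}=-v$ with $\lambda\equiv\psi(1)\pmod{\psi(1)^2}$.

\subsection{Normalized values}

For $y\in\QQ\cap\ZZ_p$, consider the $p$-adic sums
$$
\pinf(y):=\sum_{j\geq0}jy_jq^j,\qquad\pv(y):=\sum_{j\geq0}y_{j+d}q^j.
$$
Both are rational, because the digits are eventually periodic by \eqref{eq-tail}.
For each $\alpha$ among $\T,\lambda,g_0,\dots,g_{d-1}$, fix any compatible system of roots, meaning a homomorphism $\QQ\to\ovl{k}^\times$, $r\mapsto\alpha^r$, with $\alpha^1=\alpha$.
For $j\geq d$, we put $g_j^r:=g_{j\bmod d}^r$.

\begin{defn}[{\cite[\S2.2]{Cha26}}]\label{defn-normalized}
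The \emph{normalized gamma values} at $y\in\QQ\cap\ZZ_p$ are
$$
\biaf(y):=\frac{\iaf(y)\,\T^{\pinf(y)}}{\iaf(\pv(y))\,\T^{\pinf\pv(y)}},
\qquad
\bvaf(y):=\vaf(y)\,\lambda^{(q^d-1)\pv(y)}\,(-1)^{y-q^d\pv(y)}.
$$
The last exponent is the integer $\sum_{j<d}y_jq^j$.
\end{defn}

\subsection{The main result}

\subsubsection{The Gauss sums map}

We take the exponents of the Gauss sums to be averages of digits.

\begin{defn}\label{defn-G}
For $y\in\QQ\cap\ZZ_p$, put
$$
G(y):=\prod_{j=0}^{d-1}g_j^{\mu_j(y)},
\qquad\text{where}\qquad
\mu_j(y):=\lim_{M\to\infty}\frac1M\sum_{m=0}^{M-1}y_{j+md}.
$$
\end{defn}

If $y\in Y_{d\ell}$ has $d\ell$-tail $(e_i)$, then \eqref{eq-tail} shows that these real limits exist and are rational, and that $G(y)=\prod_{i=0}^{d\ell-1}g_i^{e_i/\ell}$.
Chang's $\ags(y)$ is the same product, with the $e_i$ always read off from $-\langle-y\rangle$.
Therefore $G(y)=\ags(y)$ whenever $y\notin\ZZ_{<0}$.

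\begin{thm}\label{thm-main}
For every $\ell\geq1$, there is a $\ovl{k}$-algebra isomorphism
$$
\mathbf{G}:\ovl{k}\left[\biaf(y)\mid y\in Y_\ell\right]\isoto\ovl{k}\left[\bvaf(y)\mid y\in Y_\ell\right]
$$
such that $\mathbf{G}(\biaf(y))=\bvaf(y)G(y)$ for all $y\in Y_\ell$.
\end{thm}

\begin{rem}\label{rem-negative}
For $y\in\ZZ_{<0}$ one has $\ags(y)=1$, whereas $G(y)=\prod_{j<d}g_j^{q-1}=(-1)^dv$ by Lemma \ref{lem-gk}.
This change is forced.
Indeed, $\pv(-1)=-1$ gives $\biaf(-1)=1$, while $\bvaf(-1)\ags(-1)=\pm\vaf(-1)/v$ has $v$-adic valuation $-1$.
No algebra homomorphism sends the former to the latter.
The normalized values at integers lie in $\ovl{k}$ (apply Proposition \ref{prop-monomial} to a constant tail), so the correction affects neither the algebras nor the map between them.
\end{rem}

\subsubsection{A comparison with earlier work}

The argument of \cite{Cha26} uses carry formulas for $\pinf$ and $\pv$, three families of functional equations, bases of two distribution lattices, and a presentation of each algebra by generators and relations.
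Here Proposition \ref{prop-monomial} replaces all of these.
The underlying principle, that gamma identities come from identities between digits, is Thakur's \cite[\S2]{Tha91}.
Lemma \ref{lem-gk} and the method of its proof are also his \cite{Tha88}.

The independence statements that we need are known.
The infinite products of \S\ref{subsec-transcendence}, their relation to gamma values, and their algebraic independence appear in the work of Chang-Papanikolas-Thakur-Yu \cite[\S3]{CPTY10} at $\infty$ and of Chang-Wei-Yu \cite{CWY26} at $v$.
Both papers compute motivic Galois groups and apply Papanikolas' theorem \cite{Pap08}.
The idea of treating such products as values of Mahler functions is due to Denis \cite{Den00}.
As reported in \cite[\S1]{CWY26}, Adam \cite{Ada23} obtained the $v$-adic statement in that way, by applying an analog of Nishioka's theorem (for such an analog, see \cite{Fer18}).

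We avoid both general theorems.
Our plan, which is to evaluate an auxiliary polynomial along an orbit and then apply a vanishing lemma, goes back to Mahler \cite{Mah30} and Kubota \cite{Kub77}.
The closest model is the proof of Nishioka's theorem by Adamczewski and Faverjon \cite{AF23}.
For the products at hand the orbit is Zariski dense and the estimates are degree counts in $\FF[u]$, so the plan can be carried out with polynomials alone, and at both places at once.

\section{Proof of the main result}\label{sec-proof}

\subsection{A preliminary lemma}\label{subsec-prelim}

Let $\zeta:=\chi_0(\T)$, so that $k_v=\FF_{q^d}(\!(\T-\zeta)\!)$, and put $\beta_j:=\T-\zeta^{q^j}$.
The sequence $(\beta_j)$ has period $d$, and $\beta_1\cdots\beta_d=v$.
By \eqref{eq-Dtilde} and \eqref{eq-carlitz},
\begin{equation}\label{eq-ratio}
[j]=(\T-\zeta)^{q^j}-\beta_j,
\qquad
\frac{-\td{D}_j}{(-\td{D}_{j-1})^q}=
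\begin{cases}
[j], & 0<j<d,\\
{[d]/v}, & j=d,\\
{[j]/[j-d]}, & j>d.
\end{cases}
\end{equation}
Here and below we use that $(-1)^q=-1$ in $k$.
Put $\eta_j:=q^j/(1-q^d)$.

\begin{lem}[Thakur]\label{lem-gk}
We have $\prod_{j=0}^{d-1}g_j^{q-1}=(-1)^dv$, and $\vaf(\eta_j)=-\lambda^{q^j}/g_j$ for $0\leq j<d$.
\end{lem}

\begin{proof}
The maps $\chi_0,\dots,\chi_{d-1}$ form a basis of the space of $\FF_q$-linear maps $A/v\to\ovl{k}$.
Orthogonality of characters then gives $\psi=\sum_{j<d}g_j\chi_j$.
Comparing coefficients in \eqref{eq-psi}, we get $g_{j-1}^q=-\beta_jg_j$.
Since $\psi\neq0$, no $g_j$ vanishes, and the product over a period gives the first formula.

Put $M_j:=\vaf(\eta_j)=\prod_{m\geq0}(-\td{D}_{j+md})$ and $h_j:=-M_jg_j$ for $0\leq j\leq d$.
As $\td{D}_0=1$, we have $h_d=-h_0$.
By \eqref{eq-ratio}, the product for $M_j/M_{j-1}^q$ telescopes, and $[j+md]\to-\beta_j$ as $m\to\infty$.
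So $M_j/M_{j-1}^q$ equals $-\beta_j$ for $0<j<d$, and $-\beta_d/v$ for $j=d$.
It follows that
$$
h_j=h_0^{q^j}\quad(0\leq j<d),\qquad h_0^{q^d}=vh_d=-vh_0.
$$
Thus $h_0/\lambda$ is a $(q^d-1)$-st root of unity, and it remains to show that $h_0/\lambda\equiv1$ modulo the maximal ideal.

For $j\geq d$, the monic polynomials of degree $j$ cover each class modulo $v$ exactly $q^{j-d}$ times, so $\td{D}_j\equiv-1$ by Wilson's theorem.
Hence $M_0\equiv-1$.
Now $\psi(1)=\sum_{j<d}g_j=-\sum_{j<d}h_0^{q^j}/M_j$, where the $M_j$ are units and $h_0\equiv0$.
Therefore $\psi(1)/h_0\equiv1$.
Since $\lambda/\psi(1)\equiv1$ by definition, we are done.
\end{proof}

\subsection{Monomial relations of normalized gamma values}\label{subsec-monomial}

From now on, fix $\ell\geq1$ and put
$$
n:=d\ell,\qquad
\bfy_i:=\frac{q^i}{1-q^n}\quad(i\geq0),\qquad
F_\infty:=\biaf,\qquad
F_v:=\bvaf\cdot G.
$$
The sequence $\dig(\bfy_i)$ has ones in positions $i,i+n,i+2n,\dots$ and zeros elsewhere.

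\begin{prop}\label{prop-monomial}
Let $y\in Y_n$ have $n$-tail $(e_i)$.
There is a single constant $c(y)\in k^\times$ such that, for both $F=F_\infty$ and $F=F_v$,
$$
F(y)=c(y)\prod_{i=d}^{n-1}F(\bfy_i)^{e_i-e_{i\bmod d}}.
$$
\end{prop}

\begin{proof}
Call a map from $\QQ\cap\ZZ_p$ to an abelian group \emph{digital} if its values satisfy every $\ZZ$-linear relation that holds among the sequences $\dig(y)$.
By their defining formulas, $\iaf$, $\vaf$, $\pinf$, $\pv$, $\mu_j$ and $y\mapsto\sum_{j<d}y_jq^j$ are digital.
This property is preserved by products, quotients, and composition with homomorphisms.
It is also preserved by precomposition with $\pv$, which shifts digit sequences.
Hence $F_\infty$ and $F_v$ are digital.

We compare them at two kinds of arguments.
First, $G(q^j)=1$ and $\pinf(q^j)=\deg D_j$, while $\pv(q^j)$ is $0$ for $j<d$ and $q^{j-d}$ for $j\geq d$.
So Definition \ref{defn-normalized} and \eqref{eq-Dtilde} give
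$$
F_\infty(q^j)=F_v(q^j)=D_j/D_{j-d}\qquad(j\geq0),
$$
where $D_{j-d}:=1$ for $j<d$.
Second, for $0\leq j<d$ we have $\pv(\eta_j)=\eta_j$ and $G(\eta_j)=g_j$.
So Definition \ref{defn-normalized} and Lemma \ref{lem-gk} give
$$
F_\infty(\eta_j)=1,\qquad
F_v(\eta_j)=-\frac{\lambda^{q^j}}{g_j}\cdot\lambda^{-q^j}\cdot(-1)^{q^j}\cdot g_j=1.
$$

Finally, comparing entries shows that
$$
\dig(y)=\sum_{j\geq0}(y_j-e_{j\bmod n})\dig(q^j)
+\sum_{j=0}^{d-1}e_j\dig(\eta_j)
+\sum_{i=d}^{n-1}(e_i-e_{i\bmod d})\dig(\bfy_i).
$$
The first sum is finite by \eqref{eq-tail}.
The proposition follows, with $c(y)=\prod_{j\geq0}(D_j/D_{j-d})^{y_j-e_{j\bmod n}}$.
\end{proof}

\subsection{Transcendence of normalized gamma values}\label{subsec-transcendence}

\subsubsection{A family of infinite products}

Let $\FF$ be a finite field containing $\FF_q$, let $u$ be a variable, and put $K:=\FF(u)$ and $Q:=q^n$.
Given any $b_1,\dots,b_n\in u+\FF$, define
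$$
W_i:=\prod_{s\geq0}\left(1-\frac{u^{q^{i+sn}}}{b_i}\right)\qquad(1\leq i\leq n),
$$
and let $w_{m,i}\in K$ be the partial product over $0\leq s<m$.
Since $\ord_u b_i\leq1$ and $q^{i+sn}-1\geq Q^s$, all these elements are units of $\FF[[u]]$, and
\begin{equation}\label{eq-approx}
w_{m,i}\equiv W_i\pmod{u^{Q^m}}.
\end{equation}
Take variables $X=(X_1,\dots,X_n)$ and $z$, and put
$$
a_i(z):=1-\frac{z^{q^i}}{b_i},\qquad
\Phi(X,z):=\bigl(a_1(z)X_1,\dots,a_n(z)X_n,\,z^Q\bigr).
$$
The points $\xi_m:=(w_{m,1},\dots,w_{m,n},u^{Q^m})$ satisfy $\Phi(\xi_m)=\xi_{m+1}$.

\begin{lem}\label{lem-zero}
If $R\in K[X,z]$ vanishes at $\xi_m$ for all large $m$, then $R=0$.
\end{lem}

\begin{proof}
Suppose not, and choose a counterexample $R=\sum_\kappa r_\kappa(z)X^\kappa$ with as few nonzero coefficients $r_\kappa\in K[z]$ as possible.
The $w_{m,i}$ are nonzero and the $u^{Q^m}$ are distinct, so at least two multi-indices $\kappa\neq\kappa'$ occur.
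Write $a^\kappa:=\prod_ia_i^{\kappa_i}$.
The polynomial
$$
r_\kappa(z)\cdot(R\circ\Phi)-r_\kappa(z^Q)\,a^\kappa(z)\cdot R
$$
also vanishes at $\xi_m$ for large $m$.
It has fewer nonzero coefficients than $R$, so it is zero.
Its coefficient of $X^{\kappa'}$ gives
\begin{equation}\label{eq-coboundary}
r_\kappa(z)\,r_{\kappa'}(z^Q)\,a^{\kappa'}(z)=r_\kappa(z^Q)\,r_{\kappa'}(z)\,a^\kappa(z).
\end{equation}

We count zeros on both sides.
The elements $\alpha_{i,s}:=b_i^{q^{sn-i}}\in\ovl{K}$, for $1\leq i\leq n$ and $s\in\ZZ$, are pairwise distinct, as one sees by raising two of them to a large power of $q$ and comparing degrees in $u$.
For nonzero $f\in K[z]$, put
$$
\nu_i(f):=\sum_{s\in\ZZ}Q^s\ord_{z=\alpha_{i,s}}f.
$$
This finite sum is additive on products.
In characteristic $p$ we have $\ord_{z=\alpha}f(z^Q)=Q\ord_{z=\alpha^Q}f(z)$.
Since $\alpha_{i,s}^Q=\alpha_{i,s+1}$, this gives $\nu_i(f(z^Q))=\nu_i(f)$.
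Moreover, $a_j=-(z-\alpha_{j,0})^{q^j}/b_j$, so $\nu_i(a^\kappa)=q^i\kappa_i$.
Applying $\nu_i$ to \eqref{eq-coboundary} now yields $\kappa_i'=\kappa_i$ for every $i$, a contradiction.
\end{proof}

\begin{prop}\label{prop-independence}
The products $W_1,\dots,W_n$ are algebraically independent over $K$.
\end{prop}

\begin{proof}
Suppose that $P(W_1,\dots,W_n)=0$, where $P\in\FF[u][X]$ is nonzero and has degree at most $\delta$ in each $X_i$.
Fix an integer $N>4n\delta$ and put $T:=4N$.
Regard $P$ as a polynomial in $(X,z)$, and let $H:=P\circ\Phi^T\in K[X,z]$, where $\Phi^T$ is the $T$-th iterate.
Then $H$ has degree at most $\delta$ in each $X_i$, and $z\nmid H$ because $H(X,0)=P(X)$.
By \eqref{eq-approx} and the inequality $Q^T\geq T$,
\begin{equation}\label{eq-small}
H(\xi_m)=P(w_{m+T,1},\dots,w_{m+T,n})\in u^{TQ^m}\FF[[u]]\qquad(m\geq0).
\end{equation}

We first find a polynomial of small degree in the ideal $(H,z^T)$.
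Let $V_r\subseteq K[X,z]/(z^T)$ be the span of the monomials of degree less than $r$ in each $X_i$, so that $\dim_KV_r=Tr^n$.
Multiplication by $H$ is injective modulo $z^T$, since $z\nmid H$.
So $HV_{N-\delta}$ is a subspace of $V_N$ of codimension
$$
T\bigl(N^n-(N-\delta)^n\bigr)\leq4n\delta N^n<N^{n+1}.
$$
The polynomials of degree less than $N$ in each of $X_1,\dots,X_n,z$ form a subspace of $V_N$ of dimension $N^{n+1}$.
Hence some nonzero polynomial $R$ of this kind can be written as
$$
R=SH+S'z^T\qquad\text{with }S,S'\in K[X,z].
$$
After clearing denominators, we may assume that $R$, $S$ and $S'$ have coefficients in $\FF[u]$.

Now put $\rho_m:=(b_1\cdots b_n)^{mN}R(\xi_m)$.
The coordinates of $\xi_m$ lie in $\FF[[u]]$, so \eqref{eq-small} gives
$$
\ord_u\rho_m\geq TQ^m=4NQ^m.
$$
On the other hand, $b_i^m$ and $b_i^mw_{m,i}$ are polynomials in $u$ of degree at most $\sum_{s<m}q^{i+sn}$.
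Therefore $\rho_m\in\FF[u]$, and
$$
\deg_u\rho_m\leq\deg_uR+NQ^m+N\sum_{j=1}^{mn}q^j\leq\deg_uR+3NQ^m.
$$
Thus $\rho_m=0$ as soon as $NQ^m>\deg_uR$.
This contradicts Lemma \ref{lem-zero}.
\end{proof}

\subsubsection{The two places}

It remains to choose $u$ and the $b_i$.

\begin{cor}\label{cor-independence}
For $F=F_\infty$ and for $F=F_v$, the values $F(\bfy_i)$ with $d\leq i<n$ are algebraically independent over $\ovl{k}$.
\end{cor}

\begin{proof}
Write $\sim$ for equality up to a factor in $\ovl{k}^\times$.
We claim that, for suitable $\FF$, $u$ and $b_i$,
\begin{equation}\label{eq-gamma-W}
\frac{F(\bfy_i)}{F(\bfy_{i-1})^q}\sim\frac{W_i}{W_{i-d}}\qquad(d<i\leq n).
\end{equation}

At $\infty$, take $\FF=\FF_q$ and $u=b_1=\dots=b_n=1/\T$.
By \eqref{eq-carlitz},
$$
\frac{\iaf(\bfy_i)}{\iaf(\bfy_{i-1})^q}=\prod_{s\geq0}\left(1-\T^{1-q^{i+sn}}\right)=W_i\qquad(1\leq i\leq n).
$$
For $i\geq d$ we have $\pv(\bfy_i)=\bfy_{i-d}$, so $F_\infty(\bfy_i)\sim\iaf(\bfy_i)/\iaf(\bfy_{i-d})$.
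This gives \eqref{eq-gamma-W}.

At $v$, take $\FF=\FF_{q^d}$, $u=\T-\zeta$ and $b_i=\beta_i$.
Since $d\mid n$ and $(\beta_j)$ has period $d$, \eqref{eq-ratio} gives
$$
\frac{\vaf(\bfy_i)}{\vaf(\bfy_{i-1})^q}
=\prod_{s\geq0}\frac{u^{q^{i+sn}}-\beta_i}{u^{q^{i-d+sn}}-\beta_i}
=\frac{W_i}{W_{i-d}}\qquad(d<i\leq n).
$$
As $F_v(y)\sim\vaf(y)$, we again obtain \eqref{eq-gamma-W}.

In both cases $k\subseteq K\subseteq\ovl{k}$, so $W_1,\dots,W_n$ are algebraically independent over $\ovl{k}$ by Proposition \ref{prop-independence}.
So are the $n-d$ quotients $W_i/W_{i-d}$, because together with $W_1,\dots,W_d$ they generate $\ovl{k}(W_1,\dots,W_n)$.
The field $\ovl{k}(F(\bfy_i)\mid d\leq i<n)$ contains $F(\bfy_n)$ by Proposition \ref{prop-monomial}, and hence it contains these quotients by \eqref{eq-gamma-W}.
Its $n-d$ generators are therefore algebraically independent.
\end{proof}

\subsection{The algebra isomorphism}\label{subsec-isomorphism}

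\begin{proof}[Proof of Theorem \ref{thm-main}]
By Corollary \ref{cor-independence}, there is an isomorphism of fields over $\ovl{k}$,
$$
\ovl{k}\bigl(F_\infty(\bfy_i)\mid d\leq i<n\bigr)\isoto\ovl{k}\bigl(F_v(\bfy_i)\mid d\leq i<n\bigr),
\qquad F_\infty(\bfy_i)\longmapsto F_v(\bfy_i).
$$
(When $\ell=1$, both fields are $\ovl{k}$.)
By Proposition \ref{prop-monomial}, it sends $F_\infty(y)=\biaf(y)$ to $F_v(y)=\bvaf(y)G(y)$ for every $y\in Y_n$.
Since $Y_\ell\subseteq Y_n$, we may restrict it to $\ovl{k}[\biaf(y)\mid y\in Y_\ell]$.
The restriction is injective, and its image is $\ovl{k}[\bvaf(y)\mid y\in Y_\ell]$ because each $G(y)$ lies in $\ovl{k}^\times$.
\end{proof}

\end{document}
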